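\documentclass[11pt]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{definition}[subsection]{Definition}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand\define[1]{{\em #1}}
\newcommand\RR{{\mathbb R}}
\newcommand\DD{{\mathbb D}}
\renewcommand\SS{{\mathbb S}}
\newcommand\id{\mathrm{id}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\QLoc}{QLoc}
\DeclareMathOperator{\Chains}{Chains}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\holim}{holim}
\newcommand\hdiFrob{\mathrm{h}^{\mathrm{di}}\!\Frob}
\newcommand\shLB{\mathrm{shLB}}

\title{A formula for the quasilocal Frobenius structure on chains}
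\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johnson-Freyd's Poisson AKSZ construction rests on the theorem that the quasilocal homotopy actions of the shifted Frobenius dioperad on the chains of an oriented manifold form a contractible space. We give a short proof in which the obstruction theory is replaced by one formula, built from an operator that cones chains off to a smeared copy of the diagonal. We conclude by making precise the metrics to which the theorem applies.
\end{abstract}

\maketitle

The AKSZ construction~\cite{AKSZ} builds a topological field theory out of an oriented $d$-manifold $M$ and a shifted symplectic target. Johnson-Freyd~\cite{JF1} extended it to infinitesimal targets that are only shifted Poisson. The extension needs a chain-level version of the Frobenius algebra structure on the homology of $M$, with operations supported near the diagonals. His main theorem~\cite[Theorem~2.5]{JF1} says that, at tree level, such a structure exists and is unique up to a contractible space of choices.

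His proof is by obstruction theory. It computes the homology of the complexes of operations using tubular neighborhoods, divides the generators of a resolution into three classes by syzygy degree, and examines the obstructions and choices in each class. The result is reproved for the circle in~\cite{JF2}, again by obstruction theory, and extended to manifolds with boundary in~\cite{JF3}. Earlier, Wilson~\cite{Wil} had proposed building such actions on closed manifolds inductively, from Thom forms and a contraction onto the diagonal. For Frobenius structures on cohomology obtained from heat kernels and from configuration spaces, see~\cite{Mil} and~\cite{NW} respectively.

We will instead write the answer down. Let $h$ be the operator that cones a chain off to a nearby copy of the diagonal, averaged over the copies. The lifts of the Frobenius operations act by the averaged diagonal, and every other generator acts by the cone on its boundary. With one more term, this rule fills in any sphere of actions:
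$$ \eta(x) = \sigma\rho(x) + h\,\eta(\partial x) + \partial h\,\lambda(x). $$
Here $\sigma\rho$ is the averaged diagonal term and $\lambda$ is an arbitrary extension of the boundary values. Existence, uniqueness and all higher uniqueness come from the same three-line check. The proof computes no homology of operations, distinguishes no classes of generators in the recursion, and uses neither the Thom isomorphism nor any lemma of~\cite{JF1}. The geometric reason for the theorem is unchanged: a $d$-manifold carries no chains of dimension greater than $d$.

The theorem is stated in~\cite{JF1} for ``all sufficiently fine'' metrics, and the proof there uses this to mean that finitely many metric neighborhoods of diagonals are tubular. We take that as the definition, and show that every metric can be refined to such a one. The phrase cannot mean ``all metrics finer than some fixed metric'': Proposition~\ref{prop.neck} shows that the theorem would then be false.

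\subsection{Outline}
Section~\ref{section.defs} defines the space of quasilocal actions. Section~\ref{section.proof} contains the whole proof that it is contractible. Section~\ref{section.aksz} discusses fine metrics and recovers the canonical action used in classical AKSZ theories.

\subsection{Acknowledgements}
The tools are borrowed. Truncating an operad of operations to resolve a classical operad is an idea of Hinich and Schechtman~\cite{HS}. Proposition~\ref{prop.glue} is modeled on the gluing lemma for couplings in probability~\cite[Chapter~1]{Vil}. Our $h$ is a fiberwise Bogovski\u{\i} operator~\cite{CM}; another explicit homotopy for the Thom isomorphism is reviewed in~\cite{LS}. Filling simplices recursively by a chain contraction follows Getzler's use of Kuranishi's method~\cite[Section~4]{Get}.

\section{Dioperads, shifted Frobenius, and quasilocal operations}\label{section.defs}

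We work over $\RR$ with homological gradings. A \define{dioperad}~\cite{Gan} is a collection of chain complexes $O(m,n)$ of operations with $m$ inputs and $n$ outputs, with actions of $\SS_m\times\SS_n$ and associative compositions along directed trees. Identity operations play no role below, so we keep only the arities with $m,n\geq 1$ and $m+n\geq 3$. The \define{excess} of an operation with $m$ inputs is its degree minus $d(1-m)$. Excess is additive under composition along trees.

\begin{definition}
The dioperad $\Frob_d$ governs $d$-shifted commutative Frobenius algebras without unit or counit, such as the homology of a closed oriented $d$-manifold. Each $\Frob_d(m,n)$ is a line in excess $0$. Its basis vector $\delta_{m,n}$ intersects $m$ homology classes and pushes the result along the $n$-fold diagonal.

We write $P=\hdiFrob_d=\DD\DD(\Frob_d)$ for the cobar--bar resolution and $\rho:P\to\Frob_d$ for its augmentation. Forgetting the differential, $P$ is free on directed trees. The excess of such a generator is its number of internal edges, and $\rho$ sends the one-vertex trees to the $\delta_{m,n}$.

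Fix a splitting of the generators into finite-dimensional graded $\SS$-bimodules $X_1,X_2,\dots$ such that $\partial X_j\subseteq P_{\leq j-1}$, where $P_{\leq j}$ is the subdioperad generated by $X_1,\dots,X_j$.
\end{definition}

For example, since $\partial$ contracts or cuts an edge, one may order the generators first by number of legs and then by excess. The reader may otherwise forget how $P$ was built. What matters is this triangular form, and that no generator has negative excess.

Let $M$ be a nonempty smooth oriented $d$-manifold. On an oriented manifold $Y$ we regard a form of degree $\dim Y-j$ as a smooth $j$-dimensional current, and call it a \define{$j$-chain}. Thus $[M]$ is the function $1$. The complex $\Chains_\bullet(M)$ consists of the compactly supported chains, and its tensor powers are completed to $\Chains_\bullet(M^n)$. We use the basic calculus of currents~\cite[Chapter~III]{dR}. Pushforward along a map that is proper on the support commutes with $\partial$, and a homotopy that is proper on the support gives a chain homotopy. Pushforward along a submersion is integration over the fibers, and preserves smoothness.

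\begin{definition}
Let $g$ be a complete Riemannian metric on $M$, let $N=m+n$, and let $B_\ell(N)\subseteq M^N$ be the set of points at distance less than $\ell$ from the diagonal. A \define{kernel of scale $\ell$} is a chain on $M^N$ whose support, a closed subset of $M^N$, lies in $B_\ell(N)$. It defines an operator $\Chains_\bullet(M)^{\otimes m}\to\Chains_\bullet(M)^{\otimes n}$ by pulling back, intersecting, and pushing forward. These operators form the complex $\QLoc_\ell(m,n)$, and $\QLoc=\bigcup_\ell\QLoc_\ell$.
\end{definition}

We identify operators with their kernels, using the Koszul sign rule. A kernel of dimension $d+e$ has excess $e$. On homology, $\delta_{m,n}$ is the operator of the diagonal cycle $[\diag M]$; this fixes its sign. Permutations act on kernels by pushforward, multiplied by the character through which they act on $\delta_{m,n}$. By the triangle inequality, composing kernels of scales $\ell_v$ along a tree with $N$ legs gives a kernel of scale $2\sqrt N\sum_v\ell_v$. So $\QLoc$ is a dioperad acting on $\Chains_\bullet(M)$.

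By completeness, the coordinate projections $p_i:M^N\to M$ are proper on the support of any kernel.

\begin{definition}
The \define{marginals} of a kernel $f$ are the chains $p_{i*}f$ on $M$. A closed kernel of excess $0$ has \define{mass} $c\in\RR$ if all its marginals equal $c[M]$. It is a \define{Thom form} if it has mass $1$.

We call $B_\ell(N)$ a \define{tube} if the exponential map identifies it diffeomorphically with the bundle of open $\ell$-balls in the normal bundle of the diagonal.
\end{definition}

In a tube these are the usual Thom forms, those with fiber integral $1$; see~\eqref{eqn.marginal} below. Kernels of positive excess have dimension greater than $d$, so their marginals vanish.

Fix \define{length scales} $\ell(j,m,n)>0$, independent of $g$, with the following property. If each generator in $X_i(m',n')$, for $i<j$, is replaced by a kernel of scale $\ell(i,m',n')$, then each tree occurring in $\partial X_j(m,n)$ composes to a kernel of scale $\ell(j,m,n)$. The estimate above lets one choose such numbers recursively. Any choice will do, and in particular the one in~\cite{JF1}, where this property is expressed by calling $\QLoc$ filtered.

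We form spaces of homomorphisms in the usual way~\cite{Hin}, using the algebra $A(\Delta^p)$ of polynomial forms on the $p$-simplex, placed in nonpositive homological degrees.

\begin{definition}\label{defn.space}
The space $Q_{g,k}$ of \define{quasilocal actions} is the simplicial set whose $p$-simplices are the dioperad homomorphisms $\eta:P_{\leq k}\to\QLoc\otimes A(\Delta^p)$ such that:
\begin{enumerate}
\item $\eta$ sends $X_j(m,n)$ into $\QLoc_{\ell(j,m,n)}(m,n)\otimes A(\Delta^p)$;
\item at each vertex of $\Delta^p$, the generators lifting the $\delta_{m,n}$ act by Thom forms.
\end{enumerate}
The metric $g$ is \define{sufficiently fine} for $k$ if $B_{\ell(j,m,n)}(m+n)$ is a tube for each of the finitely many $(j,m,n)$ with $j\leq k$ and $X_j(m,n)\neq0$.
\end{definition}

\section{The \texorpdfstring{$\hdiFrob_d$}{homotopy Frobenius}-algebra structure on \texorpdfstring{$\Chains_\bullet(M)$}{Chains(M)}}\label{section.proof}

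Let $T\subseteq\QLoc$ be spanned by the kernels of positive excess and the closed kernels of excess $0$ that have a mass, and put $T_\ell=T\cap\QLoc_\ell$. Define $\eps:T\to\Frob_d$ to be $c\,\delta_{m,n}$ on a kernel of mass $c$, and zero in positive excess.

\begin{proposition}\label{prop.glue}
$T$ is a subdioperad of $\QLoc$, and $\eps$ is a homomorphism.
\end{proposition}

\begin{proof}
The boundary of a kernel of excess $1$ has mass $0$, and permutations permute the marginals. So $T$ is an invariant subcomplex and $\eps$ is an equivariant chain map. Since excess is additive, it remains to compose kernels $f$ and $f'$ of masses $c$ and $c'$ along one edge. The composite is
$$ \pm\int_{z\in M} f(x,z)\wedge f'(z,x'). $$
To find its marginal at one of the coordinates of $x$, integrate over $x'$ first. This turns $f'$ into the constant $\pm c'$, and the remaining integrals give $\pm cc'[M]$. The coordinates of $x'$ are treated in the same way.

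The sign depends only on $d$, the tree and the leg. We may therefore compute it for $M=S^d$, with $f$ and $f'$ homologous to the diagonals. In that case the composite acts on homology as the corresponding composite $\pm\delta$ in $\Frob_d$. Its kernel is then homologous to $\pm[\diag M]$ with the same sign, which is thus the sign of every marginal.
\end{proof}

\begin{proposition}\label{prop.cone}
Suppose that $B_\ell(m+n)$ is a tube. There are $\SS_m\times\SS_n$-equivariant maps $\sigma:\Frob_d(m,n)\to T_\ell(m,n)$ of degree $0$ and $h:T_\ell(m,n)\to T_\ell(m,n)$ of degree $1$ such that
\begin{equation}\label{eqn.contraction}
\eps\sigma=\id,\qquad \partial h+h\partial=\id-\sigma\eps.
\end{equation}
\end{proposition}

\begin{proof}
View $B=B_\ell(m+n)$ as the bundle of $\ell$-balls in the normal bundle $\pi:\nu\to M$. By completeness, a subset of $B$ is closed in $M^{m+n}$ exactly when it is proper over $M$. Geodesics of length less than $\ell$ give a homotopy from $\pi$ to each $p_i$ on $B$. As $M$ has no $(d+1)$-dimensional currents,
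\begin{equation}\label{eqn.marginal}
p_{i*}f=\pi_*f\quad\text{for every closed kernel $f$ of scale $\ell$ and excess $0$.}
\end{equation}

Finitely many sections span $\nu$. Multiplying them by a small positive function, we get a surjective bundle map $s:M\times\RR^q\to\nu$ of norm at most $1$ on each fiber. Let $W\subseteq\RR^q$ be the open ball of radius $\ell$, and $\beta$ a compactly supported $0$-chain on $W$ with integral $1$. The fibers of $B$ are convex, so we may define
$$ H:[0,1]\times B\times W\to B,\qquad H(t,v,w)=tv+(1-t)\,s(\pi(v),w), $$
$$ hf=H_*\bigl([0,1]\times f\times\beta\bigr),\qquad \theta=s_*\bigl([M]\times\beta\bigr). $$
Both chains are smooth, because $s$ and each $H(t,-,-)$ are submersions. Their supports are proper over $M$, because $s$ and $H$ preserve the base point. So they are kernels of scale $\ell$. Taking the boundary of $[0,1]\times f\times\beta$ gives
$$ \partial hf+h\partial f=f-s_*(\pi_*f\times\beta). $$

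Since $\pi_*\theta=[M]$, the cycle $\theta$ has mass $1$ by~\eqref{eqn.marginal}. Set $\sigma(\delta_{m,n})=\theta$. If $f$ has positive excess then $\pi_*f=0$, and if $f$ has mass $c$ then $\pi_*f=c[M]$. Hence $s_*(\pi_*f\times\beta)=\sigma\eps f$ for all $f\in T_\ell(m,n)$, which proves~\eqref{eqn.contraction}. Finally, average $\sigma$ and $h$ over $\SS_m\times\SS_n$. This preserves~\eqref{eqn.contraction}, because $\partial$ and $\eps$ are equivariant.
\end{proof}

For degree reasons we also have $\partial\sigma=0$ and $\eps h=0$. The main theorem of~\cite{JF1} now follows.

\begin{theorem}\label{thm.main}
Let $M$ be a smooth oriented $d$-manifold, not necessarily compact, and let $k\geq1$. For every metric $g$ that is sufficiently fine for $k$, the space $Q_{g,k}$ of quasilocal actions of $(\hdiFrob_d)_{\leq k}$ on $\Chains_\bullet(M)$ is a contractible Kan complex.
\end{theorem}

\begin{proof}
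We first restate condition~(2) of Definition~\ref{defn.space}. Let $\eta$ be a $p$-simplex and $x$ a generator of excess $e\geq0$. The $i$-form part of $\eta(x)$ has coefficients of excess $e+i$, which lie in $T$ if $e+i>0$. When $e=i=0$, it is a polynomial family $f(t)$ of kernels. The equation $\partial\eta(x)=0$ says that each $f(t)$ is closed and that its derivatives in $t$ are boundaries, so its marginals do not depend on $t$. By Proposition~\ref{prop.glue}, condition~(2) therefore says exactly that
$$ \eta\text{ takes values in }T\otimes A(\Delta^p),\quad\text{and}\quad\eps\eta=\rho. $$
In particular every lift of $\delta_{m,n}$, generator or not, acts with mass $1$.

We must extend any map $\partial\Delta^p\to Q_{g,k}$ over $\Delta^p$, for all $p\geq0$. Such a map is a homomorphism $\eta':P_{\leq k}\to T\otimes A(\partial\Delta^p)$ satisfying~(1) and $\eps\eta'=\rho$. Restriction $A(\Delta^p)\to A(\partial\Delta^p)$ is surjective~\cite[Lemma~10.7]{FHT}. So $\eta'$ extends on each $X_j(m,n)$ to a linear map $\lambda$ of degree $0$ into $T_{\ell(j,m,n)}(m,n)\otimes A(\Delta^p)$, which we make equivariant by averaging. For $x\in X_j(m,n)$ define, recursively in $j$,
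\begin{equation}\label{eqn.formula}
\boxed{\ \eta(x)=\sigma\rho(x)+h\,\eta(\partial x)+\partial h\,\lambda(x)\ }
\end{equation}
and extend multiplicatively. Here $\sigma$ and $h$ come from Proposition~\ref{prop.cone} at scale $\ell(j,m,n)$; they act on the first tensor factor, and~\eqref{eqn.contraction} holds for the total differential. The element $\eta(\partial x)$ has already been defined. It is in the domain of $h$ by Proposition~\ref{prop.glue} and the defining property of the length scales. Thus~\eqref{eqn.formula} makes sense, is equivariant, and satisfies~(1).

Assume that on $P_{\leq j-1}$ we have $\eps\eta=\rho$, $\partial\eta=\eta\partial$ and $\eta|_{\partial\Delta^p}=\eta'$. Then $\eta(\partial x)$ is closed and $\eps\eta(\partial x)=\rho(\partial x)=0$. By~\eqref{eqn.contraction},
\begin{align*}
\eps\eta(x)&=\eps\sigma\rho(x)=\rho(x),\\
\partial\eta(x)&=\partial h\,\eta(\partial x)=(\id-\sigma\eps-h\partial)\,\eta(\partial x)=\eta(\partial x),\\
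\eta(x)|_{\partial\Delta^p}&=(\sigma\eps+h\partial+\partial h)\,\eta'(x)=\eta'(x).
\end{align*}
So the three identities hold on $P_{\leq j}$, and $\eta$ is the required $p$-simplex.
\end{proof}

For $p=0$ there is no boundary and we may take $\lambda=0$, which gives the explicit action $\eta(x)=\sigma\rho(x)+h\,\eta(\partial x)$. The metric entered only through the existence of $\sigma$ and $h$. The proof therefore applies equally to any metric for which the relevant maps $\eps:T_\ell(m,n)\to\Frob_d(m,n)$ are quasiisomorphisms, since over $\RR$ these have contractions~\eqref{eqn.contraction}.

\begin{remark}
Composition along a graph of genus $b$ lowers excess by $db$, so Proposition~\ref{prop.glue} is special to trees. This agrees with the failure of the properadic statement for $M=\RR$~\cite[Theorem~2.7]{JF1}.
\end{remark}

\section{Fine metrics and classical AKSZ theories}\label{section.aksz}

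One metric is \define{finer} than another if it makes distances larger. For compact $M$, the tubular neighborhood theorem shows that all large multiples of any metric are sufficiently fine for a given $k$. In general we use the center of mass~\cite{Kar}.

\begin{proposition}\label{prop.fine}
If $g$ is complete, with injectivity radius greater than $2\ell$ and sectional curvature at most $(2\ell)^{-2}$, then $B_\ell(N)$ is a tube for every $N$. For each $k$, every metric on $M$ has a refinement that is sufficiently fine for $k$.
\end{proposition}

\begin{proof}
By Hessian comparison, the squared distance from a point is smooth with positive definite Hessian on the ball of radius $2\ell$ about that point. For $x\in B_\ell(N)$ put $E_x(y)=\sum_i\operatorname{dist}(x_i,y)^2$. A normal vector to the diagonal at $y$ is a tuple $(v_i)$ with $\sum v_i=0$. So the normal vectors of length less than $\ell$ that exponentiate to $x$ correspond to the critical points $y$ of $E_x$ with $E_x(y)<\ell^2$.

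A minimum of $E_x$ is such a point. A shortest geodesic between two such points would stay within $2\ell$ of every $x_i$, and $E_x$ would be strictly convex along it, which is impossible. The critical point is therefore unique. It is nondegenerate, so it depends smoothly on $x$. This proves the first claim.

M\"uller and Nardmann~\cite[Theorem~1.4]{MN} show that for any metric $g_0$ and constants $\kappa,\iota>0$, there is a smooth function $u>0$ such that $e^{2u}g_0$ is complete, with curvature bounded by $\kappa$ and injectivity radius at least $\iota$. Applying this to the largest of the finitely many scales involved gives the second claim.
\end{proof}

Fineness in this sense is not inherited by all refinements, and neither is the conclusion of the theorem. A refinement may have a thin neck:

\begin{proposition}\label{prop.neck}
Let $d=3$, and suppose that $X_1$ contains a one-vertex tree, as it does for the ordering by legs and excess. Every complete metric $g_0$ has a complete refinement $g$ for which $Q_{g,1}$ is not contractible.
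\end{proposition}

\begin{proof}
Let that tree have $N=m+n$ legs and scale $\ell$. Choose a bump function $\chi$, equal to $1$ near a point, such that $d\chi$ is supported in a very small spherical shell $S$. Choose $N$ disjoint arcs $\gamma_i$ crossing $S$ from inside to outside. Let $g=a^2g_0$, where $a\geq2$ and $a=2$ on $S$. For $S$ small enough, $S^N\subseteq B_\ell(N)$. Take $a$ so large around the endpoints of the arcs that each endpoint is at distance more than $2\ell$ from the other arcs.

The product $f=d\chi\times\dots\times d\chi$ is a closed kernel of scale $\ell$ and excess $2N-3>0$. It is invariant under pushforward by permutations, since $d\chi$ is a $2$-chain. Its integral over the cube $\gamma_1\times\dots\times\gamma_N$ is $\pm1$, and the boundary of the cube misses $B_\ell(N)$. By Stokes' theorem, $f$ bounds no kernel of scale $\ell$.

Since $\partial X_1=0$, the space $Q_{g,1}$ is a product, one factor of which is the space of Thom forms of scale $\ell$ invariant under these pushforwards. That factor is either empty or a translate of a simplicial vector space whose $\pi_i$, for $i\geq1$, is the homology of the invariant kernels of scale $\ell$ in excess $i$. The kernel $f$ shows that $\pi_{2N-3}\neq0$.
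\end{proof}

The passage from finite $k$ to all of $P$ is formal. We follow~\cite[Corollary~2.6]{JF1}, but use all fine metrics at once.

\begin{corollary}\label{cor.canonical}
The complex $\Chains_\bullet(M)$ carries an $\hdiFrob_d$-algebra structure that is canonical up to a contractible space of choices.
\end{corollary}

\begin{proof}
Consider the poset $I$ of pairs $(g,k)$ with $g$ sufficiently fine for $k$, with an arrow $(g',k')\to(g,k)$ when $g'\geq g$ and $k'\geq k$. It is cofiltered by Proposition~\ref{prop.fine}. Mass does not depend on the metric, so restriction makes the $Q_{g,k}$ a diagram on $I$. By Theorem~\ref{thm.main} its homotopy limit is contractible. Writing $E=\End(\Chains_\bullet(M))$, we have a canonical map
$$ \holim_I Q_{g,k}\longrightarrow\holim_I\Maps(P_{\leq k},E)\simeq\holim_k\Maps(P_{\leq k},E)\simeq\Maps(P,E). $$
The first equivalence is cofinality~\cite[XI.9.2]{BK}: for each $k$, the pairs $(g',k')$ with $k'\geq k$ form a cofiltered, hence contractible, poset. The second holds because $P_{\leq k+1}$ is obtained from $P_{\leq k}$ by freely attaching generators, so that the spaces $\Maps(P_{\leq k},E)$ form a tower of Kan fibrations with limit $\Maps(P,E)$.
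\end{proof}

Corollary~\ref{cor.canonical} is the only geometric input to the classical Poisson AKSZ construction. Given a homotopy $d$-shifted Lie bialgebra $V$, the homomorphism $\shLB_0\to\shLB_d\otimes\hdiFrob_d$ of~\cite[Proposition~1.11]{JF1} makes $\Chains_\bullet(M)\otimes V$ an $\shLB_0$-algebra, which is by definition the theory with source $M$ and target $V$.

\begin{thebibliography}{AKSZ}

\bibitem[AKSZ]{AKSZ} M.~Alexandrov, M.~Kontsevich, A.~Schwarz, and O.~Zaboronsky, \emph{The geometry of the master equation and topological quantum field theory}, Internat. J. Modern Phys. A \textbf{12} (1997), 1405--1429.

\bibitem[BK]{BK} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[CM]{CM} M.~Costabel and A.~McIntosh, \emph{On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z. \textbf{265} (2010), 297--320.

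\bibitem[dR]{dR} G.~de Rham, \emph{Differentiable manifolds: forms, currents, harmonic forms}, Springer, 1984.

\bibitem[FHT]{FHT} Y.~F\'elix, S.~Halperin, and J.-C. Thomas, \emph{Rational homotopy theory}, Grad. Texts in Math. 205, Springer, 2001.

\bibitem[Gan]{Gan} W.~L. Gan, \emph{Koszul duality for dioperads}, Math. Res. Lett. \textbf{10} (2003), 109--124.

\bibitem[Get]{Get} E.~Getzler, \emph{Lie theory for nilpotent $L_\infty$-algebras}, Ann. of Math. \textbf{170} (2009), 271--301.

\bibitem[Hin]{Hin} V.~Hinich, \emph{Homological algebra of homotopy algebras}, Comm. Algebra \textbf{25} (1997), 3291--3323.

\bibitem[HS]{HS} V.~Hinich and V.~Schechtman, \emph{On homotopy limit of homotopy algebras}, Lecture Notes in Math. 1289, Springer, 1987, 240--264.

\bibitem[JF1]{JF1} T.~Johnson-Freyd, \emph{Poisson AKSZ theories and their quantizations}, arXiv:1307.5812.

\bibitem[JF2]{JF2} T.~Johnson-Freyd, \emph{Tree- versus graph-level quasilocal Poincar\'e duality on $S^1$}, arXiv:1412.4664.

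\bibitem[JF3]{JF3} T.~Johnson-Freyd, \emph{Exact triangles, Koszul duality, and coisotopic boundary conditions}, arXiv:1608.08598.

\bibitem[Kar]{Kar} H.~Karcher, \emph{Riemannian center of mass and mollifier smoothing}, Comm. Pure Appl. Math. \textbf{30} (1977), 509--541.

\bibitem[LS]{LS} Y.~Lin and R.~Sjamaar, \emph{A Thom isomorphism in foliated de Rham theory}, arXiv:2001.11848.

\bibitem[Mil]{Mil} M.~Miller, \emph{A free Frobenius bialgebra structure of differential forms}, arXiv:1108.0601.

\bibitem[MN]{MN} O.~M\"uller and M.~Nardmann, \emph{Every conformal class contains a metric of bounded geometry}, Math. Ann. \textbf{363} (2015), 143--174; arXiv:1303.5957.

\bibitem[NW]{NW} F.~Naef and T.~Willwacher, \emph{Homotopy Frobenius structures on the cohomology of a manifold}, arXiv:2606.28466.

\bibitem[Vil]{Vil} C.~Villani, \emph{Optimal transport: old and new}, Springer, 2009.

\bibitem[Wil]{Wil} S.~O. Wilson, \emph{Free Frobenius algebra on the differential forms of a manifold}, arXiv:0710.3550.

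\end{thebibliography}

\end{document}
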